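\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def\C{\mathbb{C}}
\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\PP{\mathbb{P}}
\def\OO{\mathcal{O}}
\def\DD{\mathcal{D}}
\def\Gr{\mathrm{Gr}}
\def\End{\mathrm{End}\,}
\def\st#1{\medskip\noindent{\bf #1}}
\def\pf{\smallskip\noindent{\it Proof.} }
\def\qed{\newline{\bf QED}\medskip}
\begin{document}
\centerline{\bf Cohomology of affine Jacobians}
\centerline{\bf for integrable models related to $sl_N$}
\vskip 1cm
\noindent
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
{\bf Abstract.} We compute the cohomology of the affine Jacobian of a general
$N$-sheeted cover of the line, for all $N$ and all genera. This extends
Nakayashiki's theorem for $N=2$. For the spectral curves of $sl_N$
L-operators we obtain the cohomology in a range of degrees which grows with
the length of the chain, and we disprove the formula for the Euler
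characteristic conjectured by Nakayashiki and Smirnov.
\vskip 1cm

\section{Introduction.}

Let $C$ be a curve of genus $g$, with Jacobian $J$ and theta divisor $\Theta$.
When $C$ is the spectral curve of an integrable model, the affine Jacobian
$U=J-\Theta$ is the complexified Liouville torus \cite{mum,beau}.
Nakayashiki and Smirnov \cite{ns1} observed that its cohomology governs the
observables. The group $H^g(U)$ is the space of observables modulo time
derivatives, and the lower groups record the relations among these derivatives.
For hyperelliptic curves they conjectured, and Nakayashiki proved \cite{na},
that $H^*(U)$ is the algebra
$$W=H^*(J)/(\theta),$$
where $\theta$ is the class of $\Theta$.

Smirnov's separation of variables for $U_q(\widehat{sl}_N)$ \cite{smi} was
meant as one step towards extending this picture to $N\ge3$.
The spectral curves of that paper are
\begin{equation}
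w^N+I_1(z)w^{N-1}+\cdots+I_N(z)=0,\qquad \deg I_k\le kn, \label{curve}
\end{equation}
of genus $\frac12(N-1)(Nn-2)$. The topological problem which motivated it
stayed open. The papers \cite{ns2,sz} treat the subfamily $\deg I_k<kn$.
Both report that no conjecture for the cohomology was available, and
\cite{ns2} conjectures a product formula for the Euler characteristic.
For non-hyperelliptic curves the intersection cohomology of $\Theta$ is known
\cite{bb}. For curves general in moduli, so are its Euler characteristic
\cite{pp,act} and its local structure \cite{bud}.

We find that a cover with $N$ sheets has exactly $N-2$ additional odd
generators. Put
\begin{equation}
T=W\otimes\textstyle\bigwedge(x_3,x_5,\dots,x_{2N-3}),\qquad \deg x_i=i.
\label{T}
\end{equation}
For a general cover $C\to\PP^1$ of degree $N$ we prove that
$$H^k(U)=T^k\quad (k<g),\qquad H^g(U)\supset T^g .$$
There is no cohomology above degree $g$, since $U$ is affine.
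We also express the Euler characteristic through the Laplacian of an explicit
graph, so all the Betti numbers are determined. The result covers the general
curve of every gonality. In particular it covers general curves of bidegree
$(3,m)$, which are the spectral curves of the $sl_3$ magnet with spins of rank
one. The Betti numbers then give the ranks in a minimal free resolution of
the ring of observables over the commuting flows.

The curves (\ref{curve}) are special among $N$-sheeted covers, and for them
our answer is partial. We prove $H^k(U)=T^k$ for $k<(N-1)n-1$, and we show that
the formula of \cite{ns2} fails for $N=n=3$.

Direct image of line bundles maps $J$ to the stack of vector bundles on
$\PP^1$. By a theorem of H.~Larson \cite{lar} this map is smooth for a general
cover. Our main tool is a Lefschetz theorem for this map, which holds whether
or not it is smooth. Its models are the theorems on degeneracy loci in
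\cite{fl,deb}, which rest on an ample vector bundle. Here the positivity comes
from a different source. We modify bundles at one branch point. The resulting
cells are Stein manifolds, and the geometric Satake equivalence \cite{mv}
carries their vanishing theorem back to $J$. Stein manifolds lying over an
abelian variety were used for other vanishing theorems in \cite{bss}.

\section{Cohomology of the affine Jacobian.}

We work over $\C$, and cohomology has rational coefficients unless stated
otherwise. Let $\pi:C\to\PP^1$ be a cover of degree $N\ge2$, with $C$ smooth and
connected of genus $g\ge1$. We assume that the monodromy group is the full
symmetric group and that some point $p$ has ramification index two.
This holds for every simply branched cover. Put $\pi(p)=\infty$, and choose
local parameters $t$ at $\infty$ and $u$ at $p$ with $t=u^2$.

Let $J=\mathrm{Pic}^{g-1}(C)$ and $\Theta=\{L: H^0(L)\ne0\}$. The bundle
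$E_L=(\pi_*L)(1)$ has degree zero, and it is trivial exactly when $L\in U$.
A normalized Poincar\'e bundle gives a family $\mathcal E$ of the bundles $E_L$.
By the Grothendieck--Riemann--Roch theorem,
\begin{equation}
\mathrm{ch}\,\mathcal E=N-\theta\eta, \label{grr}
\end{equation}
where $\eta$ is the class of a point of $\PP^1$. Thus $\det\mathcal E$ comes
from the divisible group $\mathrm{Pic}^0(J)$, and a twist makes it trivial.
We obtain a morphism
$$\phi:J\to Y$$
to the stack $Y$ of $SL_N$-bundles on $\PP^1$. Let $j:Y^\circ=BSL_N\to Y$ be
the open substack of trivial bundles, so that $U=\phi^{-1}(Y^\circ)$.

Write the Chern character of the universal bundle as
$\mathrm{ch}_r=a_r+f_r\eta$. By \cite{ab},
\begin{equation}
H^*(Y)=\Q[a_2,\dots,a_N,f_2,\dots,f_N],\qquad \deg f_r=2r-2. \label{AB}
\end{equation}
The map $j^*$ kills the $f_r$ and sends the $a_r$ to free generators of
$H^*(BSL_N)$. By (\ref{grr}), $\phi^*f_2=-\theta$, and $\phi^*$ kills all the
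other generators.

For a constructible complex $F$ on a smooth variety or stack $S$, we write
$F\in D^{\ge r}(S)$ if $F[\dim S+r]$ has no negative perverse cohomology.
Such a complex has no ordinary cohomology sheaves below degree $r$.
Conversely, on a variety, a complex with no cohomology sheaves below degree
$r+\dim S$ lies in $D^{\ge r}(S)$. We need three forms of Artin's vanishing theorem.

\smallskip\noindent
(A) Pull-back by any morphism of smooth varieties or stacks preserves
$D^{\ge r}$. Locally such a morphism is composed of embeddings of smooth
divisors and a smooth map, so this follows from \cite[4.1.10]{bbd}.

\noindent
(B) Direct image with compact support along $S\times\mathbb A^a\to S$ sends
$D^{\ge r}$ to $D^{\ge r+a}$ \cite[4.1.2]{bbd}.

\noindent
(C) If the smooth variety $S$ is a Stein manifold and $F\in D^{\ge r}(S)$, then
$H^i_c(S,F)=0$ for $i<r+\dim S$ \cite[Theorem 10.3.8]{ks}.

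\smallskip
For two $\C[[t]]$-lattices in a two-dimensional vector space over $\C((t))$, we
write $d(M,M')\le k$ if $\det M=\det M'$ and $t^kM\subset M'\subset t^{-k}M$.
This relation is symmetric and satisfies the triangle inequality.

\st{Definition 1.} A {\it split family} over $S$ is a family of $SL_N$-bundles
on $\PP^1$, together with a decomposition $M\oplus M^\perp$ of its completion
at $\infty$ into summands of ranks $2$ and $N-2$. We denote by
$q_k:S_k\to S$ the bundle of lattices $M'$ with $d(M,M')\le k$.
Replacing $M$ by $M'$ gives a split family over $S_k$.
\medskip

The fibre of $q_k$ is a Schubert variety $\Gr_k$ of dimension $2k$ in the
affine Grassmannian of $SL_2$. A complex $F$ on $Y$ and its pull-back to the
base of any family will be denoted by the same letter.

To describe $\Gr_k$, identify $M$ with $\C[[u]]$. Let $v\in M'$ have the
lowest order in $u$, say $-a$. Since $\det M'=\det M$, the orders occurring in
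$M'$ are $-a,-a+2,\dots$ and $a+1,a+3,\dots$. Hence $a\ge0$ and
\begin{equation}
M'=vR_a,\qquad R_a=\C[[u^2,u^{2a+1}]]. \label{cell}
\end{equation}
We say that $M'$ has type $a$. The lattices of type $a$ form a cell
$\C[[u]]^*/R_a^*\cong\mathbb A^a$, and $\Gr_k$ is the union of the cells with
$a\le2k$.

\st{Lemma 1.} Let $F\in D^{\ge0}(Y)$ satisfy $H^*(Y,F)=0$. Then for every split
family over a smooth variety $S$ and every $k$,
$$Rq_{k*}F\in D^{\ge2k}(S).$$

\pf Let $l>k$. Locally on $S$, the complement of $S_k$ in $S_l$ is a union of
pieces $S\times\mathbb A^a$ with $a>2k$. By (A) and (B),
\begin{equation}
\mathrm{Cone}\,(Rq_{l*}F\to Rq_{k*}F)\in D^{\ge2k}(S). \label{stab}
\end{equation}
Take $S$ to be a point. We see that for a single split bundle the group
$H^i(\Gr_k,F)$ does not depend on $k$ once $2k>i$. It suffices to prove that
these stable groups vanish. For then $Rq_{l*}F$ has no cohomology sheaves below
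degree $2l$, so it lies in $D^{\ge2k}(S)$ for large $l$, and (\ref{stab}) gives
the lemma.

Let $G=SL_N$, and let $G_m\subset G[[t]]$ consist of the matrices congruent to
$1$ modulo $t^m$. The stack of bundles trivialized modulo $t^m$ is
$$Y_m=G[t^{-1}]\backslash G((t))/G_m .$$
An element of $G((t))$ defines a split bundle, with $M$ spanned by the first
two basis vectors, and every split bundle arises in this way. For $m\ge2k$,
modification of bundles gives a map $h:Y_m\times\Gr_k\to Y$. For $2k>i$ the
stable groups are the stalks of the constructible sheaf
$\mathcal H^i=R^i\mathrm{pr}_*h^*F$ on $Y_m$. This sheaf is compatible with
increasing $k$ and $m$.

We claim that $\mathcal H^i$ is constant. Let $\Sigma\subset G((t))$ be the set
of elements near whose image in $Y_m$ it is not locally constant. This is a
proper subset, invariant under right multiplication by $G_m$. Embed
$SL_2((t))$ in the upper left corner of $G((t))$, and let
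$\gamma\in SL_2((t))$ have poles of order at most $r$. Right multiplication by
$\gamma$ gives a smooth surjection $Y_{m+2r}\to Y_m$. The pull-back of
$\mathcal H^i$ by this map has stalks $H^i(\gamma\Gr_k,F)$. Consider the chain
$$\gamma\Gr_k\subset\Gr_{k+r}\subset\gamma\Gr_{k+2r}\subset\Gr_{k+3r}.$$
By stability, restriction from the third term to the first is an isomorphism on
$H^i$. So is restriction from the fourth to the second. Hence all the
restrictions are isomorphisms, and for large $m$ the pull-back of
$\mathcal H^i$ is isomorphic to $\mathcal H^i$. It follows that $\Sigma$ is
also invariant under $SL_2((t))$.

The conjugates of $G_m$ by $\mathrm{diag}(t^r,t^{-r},1,\dots,1)$, $r\in\Z$,
contain every elementary matrix whose off-diagonal entry lies in the first row
or column. So $G_m$ and $SL_2((t))$ generate $G((t))$, and $\Sigma$ is empty.
Finally, $Y_m$ is simply connected: it is smooth, and its dense open part over
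$Y^\circ$ is the affine space $G\backslash G[[t]]/G_m$. The claim follows.

Suppose that some $\mathcal H^i$ is nonzero. Take the least such $i$, and let
$m\ge2k>i$. The Leray spectral sequence gives
$$H^i(Y_m\times\Gr_k,h^*F)=H^0(Y_m,\mathcal H^i)\ne0 .$$
On the other hand, the fibre of $h$ over a bundle depends only on the
completion of that bundle at $\infty$. It is a variety on which $G[[t]]$ acts
through a connected algebraic group, and $h$ is the associated fibre bundle.
Therefore $Rh_*h^*F=F\otimes Rh_*\Q$, and $Rh_*\Q$ is bounded with constant
cohomology sheaves. Since $H^*(Y,F)=0$, we get
$H^*(Y_m\times\Gr_k,h^*F)=0$, a contradiction.
\qed

The family over $J$ is split. The summand $M_0$ of rank two is the completion
of $L$ at $p$, and the other points over $\infty$ give the complement.
Since $M_0$ is free of rank one over $\C[[u]]$, the type of a lattice is well
defined. So $J_k$ is the union of smooth varieties $P_a$, $0\le a\le2k$,
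of dimension $g+a$, where $P_a$ consists of the lattices of type $a$.

\st{Lemma 2.} For all large $a$ the manifold $P_a$ is Stein.

\pf Let $C_a$ be the curve obtained from $C$ by replacing the completed local
ring at $p$ by $R_a$. By (\ref{cell}), a point of $P_a$ is a line bundle on
$C_a$ whose pull-back to $C$ is $L(ap)$. The map $C\to C_a$ is a homeomorphism,
so
$$P_a\cong\mathrm{Pic}^0(C_a)=H^1(C_a,\OO)/H^1(C,\Z).$$
If $H^1(C,\C)\to H^1(C_a,\OO)$ is injective, this quotient is
$(\C^*)^{2g}\times\C^{a-g}$, which is Stein.

The sequence $0\to\C\to\OO_{C_a}\to d\OO_{C_a}\to0$ identifies the kernel with
the space of holomorphic forms on $C$ whose primitive at $p$ lies in $R_a$.
These spaces decrease with $a$. A form $\omega$ lying in all of them is even in
$u$, so it takes the same value on the two sheets which meet at $p$.
By monodromy it takes the same value on all sheets. It is then the pull-back of
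a holomorphic form on $\PP^1$, hence zero.
\qed

We can now prove the Lefschetz theorem.

\st{Theorem 1.} Let $F\in D^{\ge0}(Y)$ satisfy $H^*(Y,F)=0$. Then
$$H^i(J,\phi^*F)=0\qquad\text{for } i<g .$$

\pf Fix $k$ such that $P_a$ is Stein for all $a>2k$. Consider two projective
varieties of triples $(L,M_1,M_2)$:
\begin{align*}
X_l&=\{d(M_0,M_1)\le l,\ d(M_1,M_2)\le k\},\\
X'_l&=\{d(M_0,M_2)\le l,\ d(M_1,M_2)\le k\}.
\end{align*}
On both of them we pull back $F$ using the bundle modified by $M_2$.

The variety $X_l$ is the bundle $q_k$ over $J_l$. Put $F'=Rq_{k*}F$.
Lemma 1, applied to $S=P_a$, gives $F'|_{P_a}\in D^{\ge2k}(P_a)$. If $a>2k$,
then (C) gives $H^i_c(P_a,F')=0$ for $i\le g+4k$. Hence the restriction
\begin{equation}
H^i(X_l,F)=H^i(J_l,F')\longrightarrow H^i(J_k,F')=H^i(X_k,F) \label{res}
\end{equation}
is surjective for all $l>k$ and $i<g+4k$.

Forgetting $M_1$ makes $X'_l$ a $\Gr_k$-bundle over $J_l$, with connected
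structure group, and $F$ is pulled back from the base. Lemma 1, applied to
$S=J$, gives $H^i(J_l,F)=0$ for $i<2l$. Therefore $H^i(X'_l,F)=0$ for $i<2l$.
For $l\ge2k$ we have $X_k\subset X'_l\subset X_{l+k}$. So the map (\ref{res})
is zero for large $l$, and we conclude that
\begin{equation}
H^i(X_k,F)=0\qquad\text{for } i<g+4k. \label{Xk}
\end{equation}

Let $\sigma:X_k\to J_{2k}$ forget $M_1$. Over each point of $J$ this is the
convolution map for two copies of $\Gr_k$. The intersection complex of $\Gr_k$
is $\Q[2k]$. Under the geometric Satake equivalence \cite{mv} it corresponds to
the irreducible representation of $PGL_2$ of dimension $2k+1$.
The tensor square of this representation contains the trivial one. So the
convolution contains the skyscraper sheaf at the base point as a direct
summand, equivariantly for $GL_2[[t]]$. Thus $\Q_J[-4k]$ is a direct summand of
$R\sigma_*\Q$, where $J=J_0\subset J_{2k}$. By the projection formula,
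$H^i(J,\phi^*F)$ is a direct summand of $H^{i+4k}(X_k,F)$. Now apply (\ref{Xk}).
\qed

The classes $f_r$ with $r\ge3$ vanish on $U$ for two reasons: they vanish on
$Y^\circ$, and they vanish on $J$. Comparing the two gives the odd generators.
For $2\le r\le N$, define a complex on $Y$ by
$$Q_r=\mathrm{Cone}\,(f_r:\Q[2-2r]\to\Q).$$
Since $j^*f_r=0$, we can choose a retraction $\kappa_r:j^*Q_r\to\Q$ of the
natural map $\Q\to j^*Q_r$. For $r\ge3$ we have $\phi^*f_r=0$, so we can also
choose a splitting $\phi^*Q_r=\Q\oplus\Q[3-2r]$.

\st{Definition 2.} The class $x_{2r-3}\in H^{2r-3}(U)$ is the restriction of
$\phi^*\kappa_r$ to the summand $\Q[3-2r]$. These classes, together with
restriction from $J$, define a homomorphism $\mu:T\to H^*(U)$ from the algebra
(\ref{T}).
\medskip

Let $Z\subset J$ be the closed set on which $\phi$ is not smooth. It consists
of those $L$ for which
\begin{equation}
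H^1(C,\OO)\to H^1(\PP^1,\End E_L) \label{petri}
\end{equation}
is not surjective. Let $c$ be its codimension, with $c=\infty$ if $Z$ is empty.

\st{Theorem 2.} The map $\mu:T^k\to H^k(U)$ is bijective for $k<\min(g,c-1)$
and injective for $k=\min(g,c-1)$.

\pf Put $Q=Q_2\otimes\cdots\otimes Q_N$. The product of the $\kappa_r$ is
adjoint to a map $\kappa:Q\to Rj_*\Q$. Let $F$ be its cone.

By (\ref{AB}) the $f_r$ form a regular sequence, so
$H^*(Y,Q)=H^*(Y)/(f_2,\dots,f_N)$. The map $\kappa$ identifies this ring with
$H^*(Y^\circ)$. Hence $H^*(Y,F)=0$.

The complex $Q$ has constant cohomology sheaves, in degrees $\ge0$, and the
sheaf in degree zero is $\Q$. Both $Q$ and $Rj_*\Q$ lie in $D^{\ge0}(Y)$.
On the lowest perverse cohomology, $\kappa$ is a nonzero map from a simple
perverse sheaf, so it is injective. Hence $F\in D^{\ge0}(Y)$. By Theorem 1,
\begin{equation}
H^k(J,\phi^*Q)\to H^k(J,\phi^*Rj_*\Q) \label{first}
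\end{equation}
is bijective for $k<g$ and injective for $k=g$.

By the hard Lefschetz theorem, multiplication by $\theta$ is injective on
$H^i(J)$ for $i<g$. So $H^k(J,\phi^*Q_2)=W^k$ for $k\le g$. The chosen
splittings then give $H^k(J,\phi^*Q)=T^k$ for $k\le g$. The map $\mu$ is the
composite of (\ref{first}) and the map induced by base change,
$$\phi^*Rj_*\Q\to Rj'_*\Q,\qquad j':U\to J.$$
Both of these complexes lie in $D^{\ge0}(J)$, the first by (A). So the cone
lies in $D^{\ge-1}(J)$. By smooth base change it is supported on $Z$, and
therefore it has no cohomology sheaves below degree $c-1$. Thus
$H^k(J,\phi^*Rj_*\Q)\to H^k(U)$ is bijective for $k<c-1$ and injective for
$k=c-1$.
\qed

\st{Corollary.}

\noindent
(i) For a general cover of degree $N$ and genus $g$, the set $Z$ is empty.
So $H^k(U)=T^k$ for $k<g$, and $H^g(U)\supset T^g$.

\noindent
(ii) For a generic curve (\ref{curve}), $H^k(U)=T^k$ for $k<(N-1)n-1$.

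\noindent
(iii) For a generic curve (\ref{curve}) with $\deg I_k<kn$ for all $k$,
one has $H^k(U)=T^k$ for $k<(N-1)(n-1)$.

\pf (i) Larson proves that for a general cover the map (\ref{petri}) is
surjective for every $L$; see \cite[Theorem 1.2 and its proof]{lar}.

(ii) A generic curve (\ref{curve}) is smooth in the total space of $\OO(n)$,
and simply branched. We bound $Z$ by a dimension count of the kind used in
\cite{lv}. Let $E=\bigoplus\OO(e_i)$, with $e_1\le\dots\le e_N$ and
$\sum e_i=0$. Consider the characteristic polynomial map
$$\mathrm{char}_E:H^0(\End E(n))\to\textstyle\bigoplus_{k=1}^NH^0(\OO(kn)).$$
The bundles $L$ with $E_L\cong E$ correspond to the orbits of
$\mathrm{Aut}(E)/\C^*$ in the fibre over our curve, and these orbits are free
\cite{beau}. Since $C$ is irreducible, $e_{i+1}-e_i\le n$. So only finitely
many $E$ occur, and we may assume that our curve is a regular value of every
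$\mathrm{char}_E$. By the Riemann--Roch theorem, the locus $E_L\cong E$ is then
empty or has codimension
\begin{equation}
h^1(\End E)-h^1(\End E(n))=\sum_{i<j}\min\big(\max(e_j-e_i-1,0),\,n\big).
\label{codim}
\end{equation}

A matrix $\Phi$ in the fibre is regular at every point of $\PP^1$. This gives
an exact sequence
$$0\to\pi_*\OO_C\to\End E\xrightarrow{\mathrm{ad}\,\Phi}\End E(n)
\xrightarrow{d\,\mathrm{char}}\textstyle\bigoplus_k\OO(kn)\to0 .$$
The last map is surjective on global sections. If $e_N-e_1\le n+1$, then also
$H^1(\End E(n))=0$. In that case the image of $\mathrm{ad}\,\Phi$ has no $H^1$,
and (\ref{petri}) is surjective. So $e_N-e_1\ge n+2$ on $Z$. There the pair
$(1,N)$ contributes $n$ to (\ref{codim}). For each $1<i<N$, the pairs $(1,i)$
and $(i,N)$ together contribute at least $n$. Hence $c\ge(N-1)n$, and
Theorem 2 applies.

(iii) A generic curve of this subfamily is smooth, and simply branched over the
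affine line. So our assumptions hold, with $p$ taken over a finite value of $z$.
Now the value of $\Phi$ at $z=\infty$ must be nilpotent. This condition has
codimension $N$, because the possible values form a linear space containing the
diagonal matrices. So (\ref{codim}) still holds.

If $e_N-e_1\le n$, every matrix is a possible value. The $\Phi$ with regular
nilpotent value then form a smooth variety, and generic smoothness on it again
makes $d\,\mathrm{char}$ surjective on global sections. So $e_N-e_1\ge n+1$ on
$Z$, and (\ref{codim}) gives $c\ge(N-1)(n-1)+1$.
\qed

When $Z$ is empty, the only Betti number still missing is $b_g$. We obtain it
from the Euler characteristic. The combinatorics is that of affine
permutations, which entered this subject in \cite{llv}. The method is the
recursion for Chern classes of Schubert cells from \cite{am}.

\st{Definition 3.} Let $\Gamma_N$ be the collection of sets $\lambda\subset\Z$
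which have one element in each residue class modulo $N$, and whose sum is
$N(N+1)/2$. Put $o=\{1,\dots,N\}$. For $i\in\Z/N$, let $s_i\lambda$ be obtained
by adding $1$ to the element congruent to $i$ and subtracting $1$ from the
element congruent to $i+1$. The Laplacian acts on functions on $\Gamma_N$ by
$$(\Delta\psi)(\lambda)=\sum_{i\in\Z/N}\big(\psi(\lambda)-\psi(s_i\lambda)\big).$$

\st{Theorem 3.} If $Z$ is empty, then
$$\chi(U)=(-1)^g\,(\Delta^g\delta_o)(o),$$
where $\delta_o$ is the indicator function of $o$.

\pf For a constructible function $\psi$ on a smooth variety $S$, put
$s(\psi)=c(TS)^{-1}c_{SM}(\psi)\in H^*(S)$, where $c_{SM}$ is the
Chern--Schwartz--MacPherson class. We use the following standard properties.
The part of $s(\psi)$ of degree zero is the generic value of $\psi$. The map
$s$ commutes with smooth pull-back. For a smooth proper map $e$ one has
$s(e_*\psi)=e_*\big(c(T_e)s(\psi)\big)$, where $e_*\psi$ is the integral along
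the fibres with respect to the Euler characteristic.

All this extends to smooth quotient stacks \cite{ohm}. It therefore applies,
with values in completed cohomology, to the stacks used here. Indeed, each is
a union of open quotient stacks whose complements have growing codimension.
Since $\phi$ is smooth and $TJ$ is trivial,
\begin{equation}
\chi(U)=\int_J\phi^*s(1_{Y^\circ}). \label{chi}
\end{equation}

Let $B\to Y$ be the bundle of full flags at $\infty$. Its points are chains
$\cdots\subset E_i\subset E_{i+1}\subset\cdots$ with $E_{i+N}=E_i(\infty)$ and
$E_0\in Y$. By the Birkhoff decomposition, each chain is isomorphic to
$$E_i=\bigoplus_{m\in\lambda}\OO\big(\lfloor(i-m)/N\rfloor+1\big)$$
for a unique $\lambda\in\Gamma_N$. The preimage of $Y^\circ$ corresponds to $o$.

Forgetting the terms with index congruent to $i$ defines a $\PP^1$-bundle $e_i$
with total space $B$. On the fibre through $\lambda$, the diagonal
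automorphisms act with two fixed points and one further orbit $\C^*$.
The fixed points have types $\lambda$ and $s_i\lambda$. Hence
$$\Delta=\sum_i(2-e_i^*e_{i*}).$$

The ring $H^*(B)$ is generated by the $f_r$ and the classes
$y_i=c_1(E_i/E_{i-1})$, subject only to $y_{i+N}=y_i$ and
$y_1+\dots+y_N=0$. Define $\rho:H^*(B)\to\Q[\theta]$ by $\rho(f_2)=-\theta$ and
by sending the other generators to zero. On $H^*(Y)$, the map $\phi^*$ factors
through $\rho$.

Let $\partial_i=e_i^*e_{i*}$ on cohomology, and let
$\alpha_i=c_1(T_{e_i})=y_{i+1}-y_i$. As for any $\PP^1$-bundle,
$$\partial_i(\xi\xi')=\partial_i(\xi)\xi'+\xi\partial_i(\xi')
-\alpha_i\partial_i(\xi)\partial_i(\xi').$$
Since $\rho(\alpha_i)=0$, each $\rho\partial_i$ is a derivation along $\rho$.

We evaluate these derivations on the generators. We have $\partial_iy_i=-1$ and
$\partial_iy_{i+1}=1$, and $\partial_i$ kills the other $y$'s. For
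$i\not\equiv0$ it kills every $f_r$. Further,
$\mathrm{ch}\,E_0=\mathrm{ch}\,E_{-1}+\eta\exp(y_0)$, so
$\partial_0f_r=\partial_0(y_0^{r-1})/(r-1)!$. Thus $\rho\partial_0f_2=-1$, and
$\rho\partial_0f_r=0$ for $r\ge3$. It follows that
$$\sum_i\rho\,\partial_i=\frac{d}{d\theta}\,\rho .$$

Since $\partial_i\alpha_i=2$, we have
$$\rho s(e_i^*e_{i*}\psi)=\rho\partial_i\big((1+\alpha_i)s(\psi)\big)
=\rho\partial_is(\psi)+2\rho s(\psi).$$
Summing over $i$ gives $\rho s(\Delta\psi)=-\frac d{d\theta}\rho s(\psi)$.
Because $\int_J\theta^g=g!$, formula (\ref{chi}) says that $\chi(U)$ is the
$g$-th derivative of $\rho s(\delta_o)$ at $\theta=0$. This derivative is
$(-1)^g$ times the generic value of $\Delta^g\delta_o$, which is its value
at $o$.
\qed

For $N=2$ the numbers $|\chi(U)|$ are the Catalan numbers, in agreement with
\cite{ns1,na}. For $N=3$ and $g=3,\dots,7$ they are $6,\,22,\,88,\,366,\,1554$.
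The Betti numbers of $U$ for a general trigonal curve are
$$1,\,8,\,27,\,49,\,51\quad(g=4),\qquad
1,\,10,\,44,\,111,\,175,\,187\quad(g=5).$$

For $N=n=3$, the formula conjectured in \cite{ns2} gives $\chi(\Theta)=1690$.
The true value is different.

\st{Proposition.} Every curve (\ref{curve}) with $N=n=3$ which is smooth in the
total space of $\OO(3)$ has $\chi(\Theta)=1522$.

\pf Let $H=\pi^*\OO(1)$. Then $g=7$ and $K_C=4H$. Since
$\pi_*\OO_C=\OO\oplus\OO(-3)\oplus\OO(-6)$, every divisor in $|2H|$ is a sum of
two fibres. Let $\Theta_r=\{L:h^0(L)>r\}$. The fibres of $C^{(6)}\to\Theta$ are
projective spaces, so
$$\chi(\Theta)+\chi(\Theta_1)+\chi(\Theta_2)=\chi(C^{(6)})=\tbinom{12}{6}=924 .$$

If $E_L$ has degrees $e_1\le e_2\le e_3$, then $h^0(L)=\sum\max(e_i,0)$.
Hence, for $r=1,2$, we have $h^0(L)>r$ exactly when $e_3>r$ or $e_1<-r$. This
means that $L-rH$ or $K_C-rH-L$ is effective. So $\Theta_2$ is the single point
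$2H$, and
$$\Theta_1=(H+V)\cup(3H-V),$$
where $V$ is the set of effective classes of degree three. The only pencil of
degree three is $|H|$. Thus $\chi(V)=\chi(C^{(3)})-1=-221$.

A point of both components is $H+D$, where $D$ is a divisor of degree three
contained in a sum of two fibres. So the intersection is the surface $2H+C-C$.
As $C$ is not hyperelliptic, this surface is $C\times C$ with its diagonal
contracted, and its Euler characteristic is $144+12+1=157$. Therefore
$\chi(\Theta_1)=-442-157=-599$, and $\chi(\Theta)=924+599-1=1522$.
\qed

We return to the observables. Let $\tau_1,\dots,\tau_g$ be linear coordinates on
$J$, which serve as the times. The ring of observables $A=H^0(U,\OO)$ is a
module over $\DD=\C[D_1,\dots,D_g]$, where $D_i=\partial/\partial\tau_i$.
The algebraic de Rham complex $\Omega^*=A\otimes\bigwedge(d\tau_1,\dots,d\tau_g)$
is the Koszul complex of this module. So
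\begin{equation}
\mathrm{Tor}_i^\DD(A,\C)=H^{g-i}(U,\C). \label{tor}
\end{equation}

Suppose that $Z$ is empty. Put $\zeta_i=D_i\log\vartheta$, where $\vartheta$ is
the theta function. The forms $d\tau_i$ and $d\zeta_i$ represent a basis of
$H^1(J,\C)$, in which $\theta$ is proportional to $\sum d\tau_i\wedge d\zeta_i$.
This last form vanishes identically. Hence, after choosing closed forms which
represent the $x_i$, we obtain a homomorphism from $T\otimes\C$ to the closed
forms on $U$.

For $k<g$, let $\mathsf H^k\subset\Omega^k$ be the image of $T^k\otimes\C$.
Let $\mathsf H^g\subset\Omega^g$ be any space of representatives of $H^g(U,\C)$
containing the image of $T^g$. By Theorem 2, $\mathsf H^k\cong H^k(U,\C)$.
Identify $\Omega^g$ with $A$, and consider the complex
\begin{equation}
0\to\DD\otimes\mathsf H^0\xrightarrow{\delta}\DD\otimes\mathsf H^1
\xrightarrow{\delta}\cdots\xrightarrow{\delta}\DD\otimes\mathsf H^g
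\xrightarrow{\epsilon}A, \label{resol}
\end{equation}
where $\delta=\sum D_i\otimes d\tau_i\wedge$ and $\epsilon(P\otimes a)=Pa$.
For $N=2$ this is the complex of \cite{ns1}.

\st{Theorem 4.} For any smooth curve, $A$ has a free resolution
$$0\to\DD^{b_0}\to\DD^{b_1}\to\cdots\to\DD^{b_g}\to A\to0,\qquad
b_k=\dim H^k(U),$$
and none of these ranks can be lowered. If $Z$ is empty, then (\ref{resol}) is
exact, and the cokernel of $\epsilon$ is killed by an element of $\DD$ with
nonzero constant term.

\pf The first statement is a consequence of Hodge theory. For a smooth theta
divisor a resolution was constructed in \cite{cn}. Let $F_k$ be the Hodge
filtration of $\OO_J(*\Theta)$. By \cite[Theorem 28.2]{mp}, $H^i(J,F_k)=0$ for
$i>0$. Filter $A$ by the spaces $H^0(J,F_k)$. The Koszul complex of
$\mathrm{gr}\,A$ then computes the hypercohomology of the graded de Rham
complex of $\OO_J(*\Theta)$. By Saito's degeneration theorem \cite{sai}, this
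hypercohomology has the same dimensions as $H^*(U)$.

So the minimal graded free resolution of $\mathrm{gr}\,A$ has ranks
$b_g,\dots,b_0$. It lifts to a filtered free resolution of $A$. The ranks are
minimal by (\ref{tor}).

Now let $Z$ be empty. The complex $\DD\otimes\Omega^*$ with differential
$\delta-1\otimes d$ is the standard free resolution of $A$. It contains
$\DD\otimes\mathsf H^*$ as a subcomplex. The inclusion becomes a
quasi-isomorphism modulo the ideal $\mathfrak m=(D_1,\dots,D_g)$.
As $A$ is finitely generated, Nakayama's lemma shows that it is a
quasi-isomorphism after localization at $\mathfrak m$. This proves the claim
about the cokernel.

The cohomology modules of $\DD\otimes\mathsf H^*$ are graded by the degree in
$\DD$, so they embed in their localizations at $\mathfrak m$. Hence they vanish
below degree $g$, and the one in degree $g$ embeds in $A$.
\qed

Thus every linear relation among the time derivatives of the observables in
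$\mathsf H^g$ follows from the equations $d\omega=0$, where $\omega$ runs over
$T^{g-1}$.

\section{Conclusion.}

Two questions are left open.

The first concerns the curves (\ref{curve}) beyond the range of the Corollary.
What is missing is the cone of the base change map in the proof of Theorem 2,
a complex supported on $Z$. The answer really differs from that for a general
cover: for $N=3$ and $g=7$ the values of $\chi(\Theta)$ are $1522$ and $1554$.
Even for a general cover, we have found only the dimension of $H^g(U)/T^g$ and
not an explicit basis.

The second is the quantum deformation, which was the aim of \cite{smi}.
The natural approach would start from the most degenerate curve of the family.
In \cite{ns2} the formula for $\chi(\Theta)$ is deduced from the assumption
that the top cohomology at this curve is finite-dimensional. The Proposition
shows that this assumption is false for $N=n=3$. So the hyperelliptic scheme
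cannot be carried over unchanged, and the complex (\ref{resol}) should be
deformed over generic values of the integrals of motion.

\end{document}
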